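\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\de}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\widetilde{\rho}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[Horofunctions and infinitesimal generators]{Horofunctions, semigroups and infinitesimal generators in strongly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Bracci, Contreras and D\'{\i}az-Madrigal which describe infinitesimal generators in strongly convex domains, and the boundary regular fixed points of their semigroups, through the pluricomplex Green function and Poisson kernel. Beyond the basic properties of these functions and of complex geodesics, we use only convexity, the triangle inequality and the Herglotz formula. We also correct one of the boundary conditions in the original statement.
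\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $D\subset\C^n$ be a bounded strongly convex domain with boundary of class at least $C^3$. A holomorphic vector field $F:D\to\C^n$ is an {\sl infinitesimal generator} if every solution of $\gamma'=F(\gamma)$ starting in $D$ exists in $D$ for all positive times. Its flow $(\Phi_t)_{t\geq0}$ is then a continuous semigroup of holomorphic self-maps of $D$, and all such semigroups arise in this way (see \cite{Abate,RS2}).

The generators of the unit disc $\D$ were determined by Berkson and Porta \cite{BP}. In higher dimension, Abate \cite{Abate2} described generators by means of the Kobayashi metric, and Reich and Shoikhet \cite{RS} by a monotonicity condition in the ball. Bracci, Contreras and D\'{\i}az-Madrigal \cite{BCD} then found criteria involving the Kobayashi distance $k_D$, the pluricomplex Green function $G_D$ and the pluricomplex Poisson kernel $u_{D,p}$ with pole at $p\in\de D$. Our aim is to give simpler proofs of their two main results. The first is the following (definitions are in Sections one and two).

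\begin{Thm}\label{A}
For a holomorphic map $F:D\to\C^n$ the following are equivalent:
\begin{enumerate}
\item $F$ is an infinitesimal generator.
\item $d(k_D)_{(z,w)}\cdot(F(z),F(w))\leq0$ whenever $z\neq w$.
\item $d(G_D)_{(z,w)}\cdot(F(z),F(w))\leq0$ whenever $z\neq w$.
\item $k_D(z-rF(z),w-rF(w))\geq k_D(z,w)$ whenever $r>0$ and the four points lie in $D$.
\end{enumerate}
Moreover, suppose that $dF$ is bounded on each horosphere centered at $p\in\de D$, as happens when $F$ is $C^1$-regular at $p$. Then $F$ generates a semigroup with a stationary point at $p$ if and only if $d(u_{D,p})_z\cdot F(z)\leq0$ on $D$.
\end{Thm}

The last assertion contains \cite[Theorem 3.11]{BCD}. In \cite[Theorem 0.2]{BCD} it is worded with ``Denjoy-Wolff point'' in place of ``stationary point''. That wording presupposes that $F$ has no zeros, and in that case the two agree (Remark \ref{DW}).

The second result concerns boundary regular fixed points (BRFPs) and their dilatation coefficients $\al_t(p)$. These were related to the generator by Contreras, D\'{\i}az-Madrigal and Pommerenke \cite{CDP} in the disc, and by Elin, Reich and Shoikhet \cite{ERS} in the ball when $F$ has radial limit $0$. For a complex geodesic $\vp:\D\to D$ with Lempert's left inverse $\tr_\vp$, put
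\[
f_\vp(\zeta):=d(\tr_\vp)_{\vp(\zeta)}\cdot F(\vp(\zeta)).
\]

\begin{Thm}\label{B}
Let $F$ generate the semigroup $(\Phi_t)$ in $D$, let $p\in\de D$ and let $\beta\in\R$. The following are equivalent:
\begin{enumerate}
\item $p$ is a BRFP of $(\Phi_t)$ and $\al_t(p)\leq e^{\beta t}$ for all $t\geq0$.
\item $d(u_{D,p})_z\cdot F(z)+\beta u_{D,p}(z)\leq0$ on $D$.
\item For each complex geodesic $\vp$ with $\vp(1)=p$, the non-tangential limit
\[
A(\vp,p):=\angle\lim_{\zeta\to1}\frac{f_\vp(\zeta)}{\zeta-1}
\]
exists and is a real number not exceeding $\beta$.
\item For each such $\vp$, \ $\liminf_{r\to1^-}\Re f_\vp(r)/(r-1)\leq\beta$.
\end{enumerate}
Moreover, if $p$ is a BRFP of $(\Phi_t)$, then $\al_t(p)=e^{\beta_0t}$, where
\[
\beta_0=-\inf_{z\in D}\frac{d(u_{D,p})_z\cdot F(z)}{u_{D,p}(z)}=\sup_{\vp(1)=p}A(\vp,p).
\]
\end{Thm}

This is \cite[Theorem 0.4]{BCD}, with the signs of \cite[Theorems 3.8 and 4.7]{BCD} and with one necessary correction. In place of (3) and (4), one finds there (and in \cite[Theorem 3.3]{BS}) the condition
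\begin{equation}\label{star}
\sup_{\vp(1)=p}\ \limsup_{r\to1^-}\frac{|f_\vp(r)|}{1-r}<+\infty.
\end{equation}
Since \eqref{star} implies (4) for some $\beta$, we recover its sufficiency for a BRFP. Conversely, at a BRFP each $\limsup$ in \eqref{star} is finite by (3). Their supremum, however, can be infinite (Example \ref{ex}): the uniform bound holds on one side only.

The proof in \cite{BCD} relies on Abate's Julia-Wolff-Carath\'eodory theorem in strongly convex domains, on Lempert's special coordinates, on the fact that each $f_\vp$ is a generator, on the one-variable theorems of \cite{BP} and \cite{CDP}, and on the regularity of horospheres at their center. None of these is needed here. We work with the horofunction $h=-\log(-u_{D,p})$. By the triangle inequality, $dh\cdot F$ cannot decrease along a geodesic ray ending at $p$, and on such a ray it is a multiple of $\Re f_\vp$. This gives the implication from (4) to (2) in Theorem \ref{B}, and a telescoping sum gives the value of $\al_t(p)$. In Theorem \ref{A}, condition (4) comes from a single convex combination, and the last assertion from the remark that only one trajectory can run into $p$.

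Several ingredients have precedents. Our proof that (2) implies (1) in Theorem \ref{A} shortens the argument of \cite{BCD}, which Arosio and Bracci \cite{ArB} extended to complete hyperbolic manifolds. Closest to Section four is \cite{ERS}, where monotonicity and the Herglotz formula are applied along a fixed radius of the ball. We let the geodesic vary with the point, so that no radial limit of $F$ is required. Casavecchia \cite{Ca} avoided special coordinates by noting that Lempert's projection maps horospheres into themselves, and Lemma \ref{slice} is a form of that remark. Lemma \ref{ray} is in the spirit of the metric Julia lemma \cite{Abate,AFGG,AFGK} and of the chain rule in \cite[Lemma 2.6]{AB}.

Section one collects what we take from Lempert's theory, and Section two deals with a single self-map. In Section three we prove Theorem \ref{A} and compute $\al_t(p)$. In Section four we give the example and finish the proof of Theorem \ref{B}.

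\section{Preliminaries on geodesics and horofunctions}

\subsection{The Kobayashi distance and the Green function}
The facts recalled in this subsection can be found in \cite{Le,Le2} and \cite[Chapters 2.3 and 2.6]{Abate}. The distance $k_D$ is continuous, its closed balls are compact, and holomorphic maps do not increase it. We normalize it by $\tanh k_\D(0,r)=r$. Off the diagonal, $k_D$ is of class $C^1$ and
\begin{equation}\label{green}
G_D=\log\tanh k_D.
\end{equation}
A {\sl complex geodesic} is a holomorphic isometry $\vp:(\D,k_\D)\to(D,k_D)$. It extends continuously to $\overline\D$, and Lempert associates with it a holomorphic map $\tr_\vp:D\to\D$ such that $\tr_\vp\circ\vp={\sf id}_\D$. Given $z\in D$ and $w\in\overline D\setminus\{z\}$, there is a complex geodesic with $\vp(0)=z$ and $\vp(s)=w$, where $s=\tanh k_D(z,w)$ if $w\in D$ and $s=1$ if $w\in\de D$.

The next lemma is well known (compare \cite[Proposition 3.8]{RS2}).

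\begin{Lem}\label{convex}
For $c>0$, the open set $U_c:=\{k_D<c\}\subset D\times D$ is convex, and its closure contains $\{k_D\leq c\}$.
\end{Lem}

\begin{proof}
Let $s=\tanh c$. Then $k_D(z,w)\leq c$ if and only if $(z,w)=(\psi(0),\psi(s))$ for some holomorphic $\psi:\D\to D$ (rescale a complex geodesic, or take a constant). Such maps $\psi$ form a convex set. Hence the sets $\{k_D\leq c\}$ are convex, and so are their increasing unions $U_c$. Finally, $(\psi(0),\psi(s'))\in U_c$ for $0<s'<s$.
\end{proof}

\subsection{The Poisson kernel as a horofunction}
Fix $z_0\in D$ and $p\in\de D$. The kernel $u_{D,p}$ was constructed by Bracci and Patrizio \cite{BPa} (see \cite{HW} for $C^3$ boundaries). It is negative in $D$, continuous on $\overline D\setminus\{p\}$ and zero on $\de D\setminus\{p\}$, and it has non-tangential limit $-\infty$ at $p$. Its sublevel sets are Abate's horospheres; precisely, with the normalization $u_{D,p}(z_0)=-1$,
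\[
h(z):=-\log(-u_{D,p}(z))=2\lim_{w\to p}[k_D(z,w)-k_D(z_0,w)].
\]
We use nothing else about it. It follows that, for $x,y\in D$,
\begin{equation}\label{lip}
h(x)-h(y)=2\lim_{w\to p}[k_D(x,w)-k_D(y,w)]\leq2k_D(x,y),
\end{equation}
and that $h(x_j)\to-\infty$ forces $x_j\to p$. The {\sl horospheres} $E=\{h<c\}$ are open, exhaust $D$ and satisfy $\overline E\subset D\cup\{p\}$. They are convex: by Lemma \ref{convex}, the maximum of $k_D(\cdot,w)$ on a segment is attained at an endpoint, and this property passes to the limit $h$.

\subsection{Restriction to a complex geodesic}
Let $H(\zeta):=(1+\zeta)/(1-\zeta)$. For a holomorphic map $F:D\to\C^n$ we write
\[
\eta(z):=dh_z\cdot F(z)=-\frac{d(u_{D,p})_z\cdot F(z)}{u_{D,p}(z)}.
\]
Thus condition (2) of Theorem \ref{B} says that $\eta\leq\beta$ on $D$.

\begin{Lem}\label{slice}
The function $h$ is differentiable. If $\vp$ is a complex geodesic with $\vp(1)=p$, then for $0\leq r<1$ and $\zeta\in\D$,
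\begin{gather}
h(\vp(0))-h(\vp(r))=2k_D(\vp(0),\vp(r)),\label{unit}\\
\eta(\vp(\zeta))=-\frac{\Re\big(H'(\zeta)f_\vp(\zeta)\big)}{\Re H(\zeta)};\qquad\text{in particular}\quad
\eta(\vp(r))=\frac{2}{1+r}\cdot\frac{\Re f_\vp(r)}{r-1}.\label{eta}
\end{gather}
\end{Lem}

\begin{proof}
Take $w=\vp(s)$ in \eqref{lip}. Since $\tr_\vp$ does not increase distances,
\[
h(z)-h(\vp(0))\geq2\lim_{s\to1^-}[k_\D(\tr_\vp(z),s)-k_\D(0,s)]=-\log\Re H(\tr_\vp(z)),
\]
with equality for $z\in\vp(\D)$. The choice $z=\vp(r)$ gives \eqref{unit}. Also, by \eqref{lip} and \eqref{unit}, $h\leq h(\vp(\frac12))+2k_D(\cdot,\vp(\frac12))$ with equality at $\vp(0)$. So at $\vp(0)$, which can be any point of $D$, the function $h$ is touched from both sides by differentiable functions, and is therefore differentiable. Finally, $h+\log\Re H\circ\tr_\vp$ has a minimum at every point of $\vp(\D)$. Its differential vanishes there, which gives \eqref{eta}.
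\end{proof}

\section{Iteration by means of horofunctions}

We adopt the definitions of \cite{BCD}.

\begin{Def}
The {\sl boundary dilatation coefficient} at $p$ of a holomorphic map $g:D\to D$ is
\[
\al_g(p):=\inf_{q\in\de D}S_q,\qquad\text{where}\quad S_q:=\sup_{z\in D}\frac{u_{D,p}(z)}{u_{D,q}(g(z))}.
\]
The point $p$ is a {\sl BRFP} of $g$ if $\al_g(p)<+\infty$ and $g$ has non-tangential limit $p$ at $p$. It is a BRFP of a semigroup $(\Phi_t)$ if it is one for every $\Phi_t$, and we then write $\al_t(p):=\al_{\Phi_t}(p)$. If in addition $\al_t(p)\leq1$ for some $t>0$, it is a {\sl stationary point}.
\end{Def}

Put $\lambda(g):=\sup_D(h\circ g-h)$, so that $S_p=e^{\lambda(g)}$.

\begin{Lem}\label{brfp}
The point $p$ is a BRFP of $g$ if and only if $\lambda(g)<+\infty$, and then $\al_g(p)=e^{\lambda(g)}$.
\end{Lem}

\begin{proof}
Suppose $S_q<+\infty$. As $z\to p$ non-tangentially, $u_{D,q}(g(z))\leq u_{D,p}(z)/S_q\to-\infty$, and so $g(z)\to q$. Hence $S_q$ can be finite only when $q$ is the non-tangential limit of $g$ at $p$. Both claims follow.
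\end{proof}

\begin{Lem}\label{ray}
Let $g:D\to D$ be holomorphic, let $z\in D$, and let $\vp$ be a complex geodesic with $\vp(0)=z$ and $\vp(1)=p$.
\begin{enumerate}
\item For $0\leq r<1$ we have $h(g(z))-h(z)\leq h(g(\vp(r)))-h(\vp(r))$.
\item If $\lambda(g)<+\infty$, then $m[h(g(z))-h(z)]\leq\lambda(g^{\circ m})$ for every integer $m\geq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $x_0=\vp(r)$ and $x_j=g(x_{j-1})$. By \eqref{lip} and \eqref{unit},
\[
h(g(z))-h(x_1)\leq2k_D(g(z),x_1)\leq2k_D(z,x_0)=h(z)-h(x_0),
\]
which is (1). Next, $k_D(g(z),x_j)\leq k_D(z,x_{j-1})$. Summing, and using \eqref{lip} and \eqref{unit} again,
\begin{align*}
\sum_{j=1}^m2[k_D(g(z),x_j)-k_D(z,x_j)]&\leq2k_D(z,x_0)-2k_D(z,x_m)\\
&\leq h(x_m)-h(x_0)\leq\lambda(g^{\circ m}).
\end{align*}
Let $r\to1$. Then $h(x_j)\leq h(x_0)+j\lambda(g)\to-\infty$, so $x_j\to p$. By \eqref{lip}, each of the $m$ summands tends to $h(g(z))-h(z)$.
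\end{proof}

\section{Horofunctions and semigroups}

We begin with the first part of Theorem \ref{A}.

\begin{Thm}\label{gen}
Conditions {\rm(1)--(4)} of Theorem \ref{A} are equivalent.
\end{Thm}

\begin{proof}
Conditions (2) and (3) are equivalent by \eqref{green}. Write $x=(z,w)$ and $V=(F(z),F(w))$.

Assume (1), and suppose that (4) fails, so that $x-rV\in U_c$ with $c=k_D(x)>0$ and $r>0$. For small $t>0$,
\[
x_t:=(\Phi_t(z),\Phi_t(w))\in\overline{U_c}\qquad\text{and}\qquad y_t:=x-r\,\frac{x_t-x}{t}\in U_c,
\]
the former by Lemma \ref{convex} and the latter because $y_t\to x-rV$. As $U_c$ is open and convex, it contains $(rx_t+ty_t)/(r+t)=x$. This is absurd, so (4) holds.

Differentiating (4) at $r=0$ gives (2).

Assume (2), and suppose that $\gamma:[0,2T)\to D$ is a maximal trajectory with $T<+\infty$. The continuous function $\delta(t)=k_D(\gamma(t),\gamma(t+T))$, $0\leq t<T$, satisfies $\delta'\leq0$ wherever $\delta>0$, so $\delta\leq\delta(0)$. Thus $\gamma$ stays within distance $\delta(0)$ of the compact set $\gamma([0,T])$, hence in a compact subset of $D$. This contradicts maximality, and (1) follows.
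\end{proof}

The next result computes the dilatation coefficients. In particular, it shows that (1) and (2) of Theorem \ref{B} are equivalent.

\begin{Thm}\label{dil}
Let $F$ generate $(\Phi_t)$ and let $\beta_0:=\sup_D\eta$. Then $p$ is a BRFP of $(\Phi_t)$ if and only if $\beta_0<+\infty$, and in this case $\al_t(p)=e^{\beta_0t}$ for all $t\geq0$.
\end{Thm}

\begin{proof}
We have $\frac{d}{dt}h(\Phi_t(z))=\eta(\Phi_t(z))$. So if $\beta_0<+\infty$, then $\lambda(\Phi_t)\leq\beta_0t$, and $p$ is a BRFP by Lemma \ref{brfp}. Conversely, let $p$ be a BRFP and $t>0$. Lemma \ref{ray}(2) applies to $g=\Phi_{t/m}$ and gives
\[
t\,\eta(z)=\lim_{m\to\infty}m[h(\Phi_{t/m}(z))-h(z)]\leq\lambda(\Phi_t)\qquad(z\in D).
\]
Hence $\beta_0t\leq\lambda(\Phi_t)<+\infty$. Therefore $\lambda(\Phi_t)=\beta_0t$, and Lemma \ref{brfp} concludes the proof.
\end{proof}

We turn to the last assertion of Theorem \ref{A}. In \cite{BCD}, $F$ is called $C^1$-regular at $p$ if $dF_z$ has a limit as $z\to p$ within each horosphere $E$. Since $\overline E\subset D\cup\{p\}$, this implies that $dF$ is bounded on $E$.

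\begin{Thm}\label{BPthm}
Let $F:D\to\C^n$ be holomorphic, with $dF$ bounded on each horosphere centered at $p$. Then $F$ generates a semigroup with a stationary point at $p$ if and only if $\eta\leq0$ on $D$.
\end{Thm}

\begin{proof}
In view of Theorem \ref{dil}, we need only show that $F$ is a generator when $\eta\leq0$. Fix a horosphere $E=\{h<c\}$. As $E$ is convex, $F|_E$ is Lipschitz, so it extends to a Lipschitz vector field on $\C^n$. The flow $(\Psi_t)_{t\in\R}$ of the extension is a group of homeomorphisms of $\C^n$. The orbit $\Gamma=\{\Psi_t(p):t\in\R\}$ is the image of a $C^1$ curve and has measure zero, so $E\setminus\Gamma$ is dense in $E$.

A trajectory starting at $z\in E\setminus\Gamma$ never leaves $E$. Indeed, its first point $q$ on $\de E$ would differ from $p$, and so would lie in $D$. But $\eta\leq0$ gives $h(q)\leq h(z)<c$, that is, $q\in E$.

By density, $\Psi_t(E)\subset\overline E$ for all $t\geq0$. The set $\Psi_t(E)$ is open, and the interior of $\overline E$ is $E$ by convexity. Hence $\Psi_t(E)\subset E$. So the trajectories of $F$ starting in $E$ exist for all positive times, and the horospheres exhaust $D$.
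\end{proof}

\begin{Rem}\label{DW}
If a generator $F$ has no zeros, the orbits of its semigroup converge to a stationary point $\tau\in\de D$, called the {\sl Denjoy-Wolff point} \cite[Theorems 2.4.23 and 2.5.24]{Abate}. If $p$ is stationary, each orbit stays in a horosphere centered at $p$, whence $p=\tau$. So for fields without zeros, ``stationary'' may be replaced by ``Denjoy-Wolff'' in Theorem \ref{BPthm}. The field $F\equiv0$ shows that this cannot be done in general.
\end{Rem}

\section{Boundary behavior along complex geodesics}

We first show that \eqref{star} can fail at a BRFP. The vector field is the one in \cite[Example 4.2]{BCD}.

\begin{Exa}\label{ex}
Let $D=\B^2$ be the unit ball, $z_0=0$ and $p=(1,0)$, so that $u_{D,p}(z)=-(1-\|z\|^2)/|1-z_1|^2$. The field $F(z)=(0,-z_2/(1-z_1))$ generates the semigroup $\Phi_t(z)=(z_1,e^{-t/(1-z_1)}z_2)$, and
\[
\eta(z)=-\frac{2|z_2|^2}{1-\|z\|^2}\,\Re\frac1{1-z_1}\leq0.
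\]
Hence $p$ is a BRFP by Theorem \ref{dil}. For $s>0$, the map $\vp_s(\zeta)=p+\frac{1-\zeta}{1+s^2}(-1,s)$ satisfies $1-\|\vp_s(\zeta)\|^2=(1-|\zeta|^2)/(1+s^2)$. It parametrizes an affine slice of the ball, so it is a complex geodesic, and $\vp_s(1)=p$. We find $\eta(\vp_s(r))=-2s^2/(1+r)$, and \eqref{eta} gives $\Re f_{\vp_s}(r)/(r-1)=-s^2$. The supremum in \eqref{star} is therefore infinite.
\end{Exa}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{dil}, conditions (1) and (2) are equivalent, and $\al_t(p)=e^{\beta_0t}$ at a BRFP, with $\beta_0=\sup_D\eta$.

Assume (2), and let $\vp(1)=p$. By \eqref{eta}, the holomorphic function $P:=H'f_\vp+\beta H$ satisfies $\Re P=(\beta-\eta\circ\vp)\Re H\geq0$. By the Herglotz formula, there are $a\in\R$ and a finite measure $\mu\geq0$ such that
\[
P(\zeta)=ia+\int_{\de\D}\frac{\sigma+\zeta}{\sigma-\zeta}\,d\mu(\sigma).
\]
In a Stolz angle at $1$, the quotient $|1-\zeta|/|\sigma-\zeta|$ is bounded uniformly in $\sigma$. So dominated convergence gives, as $\zeta\to1$ non-tangentially,
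\[
\frac{f_\vp(\zeta)}{\zeta-1}=\beta\,\frac{1+\zeta}2-\frac{1-\zeta}2\,P(\zeta)\longrightarrow\beta-\mu(\{1\}).
\]
This is (3), and (3) clearly implies (4).

Assume (4). Given $z\in D$, choose $\vp$ with $\vp(0)=z$ and $\vp(1)=p$. Apply Lemma \ref{ray}(1) to $g=\Phi_t$, divide by $t$ and let $t\to0^+$. By \eqref{eta},
\[
\eta(z)\leq\eta(\vp(r))=\frac2{1+r}\cdot\frac{\Re f_\vp(r)}{r-1}\qquad(0\leq r<1).
\]
Taking the lower limit as $r\to1$ yields $\eta(z)\leq\beta$, which is (2).

Finally, let $p$ be a BRFP. Since (2) and (3) are equivalent for every $\beta$, the numbers $\eta(z)$ and the numbers $A(\vp,p)$ have the same upper bounds. Hence $\sup A(\vp,p)=\beta_0$.
\end{proof}

\end{document}
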